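\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{defn}{Definition}[section]
\newtheorem{Thm}[defn]{Theorem}
\newtheorem{Prop}[defn]{Proposition}
\newtheorem{Lem}[defn]{Lemma}
\newtheorem{Cor}[defn]{Corollary}
\theoremstyle{remark}
\newtheorem{Rem}[defn]{Remark}
\newtheorem{Ex}[defn]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\e}{\varepsilon}
\newcommand{\muhom}{\mu\mathit{hom}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\Sh}{Sh}
\DeclareMathOperator{\ms}{SS}

\begin{document}
\title[Simultaneous geography of bilinearized LCH]{Simultaneous geography of bilinearized Legendrian contact homology}
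\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the geography of bilinearized Legendrian contact homology for any number of augmentations at once. For connected Legendrian submanifolds of $J^1(\R^n)$ with $n\ge2$, we show that the homologies of all ordered pairs of distinct augmentations in a finite family can be prescribed, together with the Betti numbers of the Legendrian, subject only to duality and to conditions on the Euler characteristic. These conditions are also necessary; when $n=7,11,15,\dots$ this requires the Legendrian to be stably parallelizable. The case of two augmentations is a problem left open by Bourgeois and Galant.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Lambda\subset J^1(\R^n)$ be a closed, connected Legendrian submanifold whose Maslov class vanishes. Its Chekanov-Eliashberg DGA, which we take over $\Z_2$, is usually studied through its augmentations. One augmentation gives linearized Legendrian contact homology, whose possible values are known from \cite{BST} and \cite{DR1}. An ordered pair of augmentations gives the bilinearized homology $LCH^{\e_1,\e_2}(\Lambda)$ of \cite{BC}. Bourgeois and Galant \cite{BG} found all Poincar\'e polynomials that occur for a pair of augmentations which are not DGA homotopic. Their work was extended to disconnected Legendrians by Strako\v{s} \cite{St}, and to integer coefficients for knots by Bourgeois and Connolly \cite{BCo}. These results prescribe the homology of one ordered pair. The problem of prescribing both orderings at once is raised, and left open, after \cite[Proposition 4.4]{BG}. Here we treat this problem for an arbitrary number of augmentations.

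Given augmentations $\e_1,\dots,\e_r$, the Poincar\'e polynomial $P_{ij}$ of $LCH^{\e_i,\e_j}(\Lambda)$ splits as $q_{ij}+p_{ij}$. The two terms record the image and the kernel of the map $\tau:LCH^{\e_i,\e_j}(\Lambda)\to H(\Lambda)$ in the duality exact sequence. Let $b$ be the Poincar\'e polynomial of $H(\Lambda;\Z_2)$. Definition~\ref{def:adm} calls a family $(b,q_{ij},p_{ij})_{i\ne j}$ bLCH-admissible if it obeys duality, if all the $P_{ij}(-1)$ are equal, and if this common value has the right parity. Our first result realizes all such families.

\begin{Thm}\label{thm:A}
Let $n\ge2$ and $r\ge2$. Every bLCH-admissible family $(b,q_{ij},p_{ij})_{1\le i\ne j\le r}$ is realized by a closed, connected Legendrian submanifold $\Lambda\subset J^1(\R^n)$ with vanishing Maslov class and by $r$ pairwise non DGA homotopic augmentations. One can take $\Lambda$ diffeomorphic to a sphere or to a connected sum of products of two spheres.
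\end{Thm}

Together with known restrictions, this settles the geography.

\begin{Thm}\label{thm:B}
Let $n\ge2$ and $r\ge2$. If $n=3$ or $n\not\equiv3\pmod 4$, the families realized by $r$ pairwise non DGA homotopic augmentations of a closed, connected Legendrian submanifold of $J^1(\R^n)$ with vanishing Maslov class are exactly the bLCH-admissible ones. In the remaining dimensions, the same holds among stably parallelizable Legendrians.
\end{Thm}

\begin{Cor}\label{cor:sphere}
Let $n\ge 2$. Laurent polynomials $(P_{ij})_{i\ne j}$ come from pairwise non DGA homotopic augmentations of a Legendrian $n$-sphere if and only if $P_{ij}=1+p_{ij}$, where the $p_{ij}$ have nonnegative integral coefficients, $p_{ji}(t)=t^{n-1}p_{ij}(t^{-1})$, and all the $p_{ij}(-1)$ equal one integer. This integer is zero if $n$ is even, arbitrary if $n=3$, and even otherwise.
\end{Cor}

Thus the homologies of two different pairs $\{i,j\}$ are tied to each other only through the topology of $\Lambda$ and the Euler characteristic. The case $n=3$ shows that the parity restriction for odd-dimensional spheres in \cite[Remark 4.3]{BG} has an exception. The theorems of that paper are not affected.

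Three things are not done here. We do not prescribe the linearized polynomials $P_{ii}$. We do not treat knots, for which $r=2$ is covered by \cite{BG} and we leave $r\ge3$ open. For $n=7,11,15,\dots$ we do not classify the families that violate the parity condition; such families exist, by Remark~\ref{rmk:parity}.

The constructions of \cite{BG} rest on explicit computations of differentials. We work instead with sheaves. The main new ingredient is a surgery which replaces one sheaf by a mapping cone, keeps the diffeomorphism type of $\Lambda$, and preserves the morphisms between distinct sheaves among the others. It uses the double tube of \cite[Section 4.3]{BG} and the doubling of sheaves due to Guillermou \cite{Gu}. A piece of the $2N$-copy of \cite{BG} then produces idempotents that separate the augmentations, so that each pair can be adjusted alone. The resulting objects are made geometric by a theorem of Thomason \cite{Th}, which Lazarev \cite{La} has used in a related way for Weinstein domains.

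Section~\ref{sec:bLCH} collects the results we quote. Section~\ref{sec:surgery} constructs the surgery and the idempotents. Section~\ref{sec:geog} defines admissible families and proves the statements above.

\section{Bilinearized Legendrian contact homology and sheaves}\label{sec:bLCH}

All coefficients are in $\Z_2$. Bilinearized homology is part of an exact sequence \cite{EES,BC}
\begin{equation}\label{eq:seq}
\dots\to LCH^{n-d-1}_{\e_j,\e_i}\to LCH_d^{\e_i,\e_j}\xrightarrow{\tau_d}H_d(\Lambda)\xrightarrow{\sigma_{n-d}}LCH^{n-d}_{\e_j,\e_i}\to\dots
\end{equation}
We set $q_{ij}=\sum_d\dim\operatorname{im}\tau_d\;t^d$ and $p_{ij}=\sum_d\dim\ker\tau_d\;t^d$. By \cite[Proposition 3.2]{BG}, $\e_i$ and $\e_j$ are not DGA homotopic if and only if $q_{ij}(0)=1$. Counting dimensions in \eqref{eq:seq} gives
\begin{equation}\label{eq:count}
P_{ji}(t)=b(t)-t^nq_{ij}(t^{-1})+t^{n-1}p_{ij}(t^{-1}).
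\end{equation}

\begin{Lem}\label{lem:split}
Suppose that $b(t)=t^nb(t^{-1})$, and that two splittings $P_{ij}=q_{ij}+p_{ij}$ and $P_{ji}=q_{ji}+p_{ji}$ satisfy \eqref{eq:count} in both orders. Then they are determined by $b$, $P_{ij}$ and $P_{ji}$, and
\begin{equation}\label{eq:dual}
q_{ij}(t)+t^nq_{ji}(t^{-1})=b(t),\qquad p_{ji}(t)=t^{n-1}p_{ij}(t^{-1}).
\end{equation}
\end{Lem}

\begin{proof}
Eliminating $p_{ij}$ from \eqref{eq:count} gives $(1+t)q_{ij}(t)=b(t)+tP_{ij}(t)-t^nP_{ji}(t^{-1})$. This formula and its analogue for $q_{ji}$ yield the first relation. The second then follows from \eqref{eq:count}.
\end{proof}

We now pass to sheaves on $\R^n\times\R$, with coordinates $(x,z)$; see \cite{KS}. We view $J^1(\R^n)$ as the open part of the cosphere bundle where the covector is positive on $\partial_z$. We work in the derived dg category, so $\Hom$ is a complex. Apart from general objects of the categories $\Sh_S$ below, sheaves are constructible and compactly supported, and their singular support at infinity $\ms(F)$ lies in $J^1(\R^n)$. Legendrians are taken subanalytic, at the cost of a small isotopy. Translation by $c$ in the $z$-direction is denoted by $T_c$.

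A sheaf is \emph{simple along $\Lambda$} if $\ms(F)=\Lambda$ and its microstalks have rank one. If $F$ and $G$ are simple along $\Lambda$ with microstalks in the same degrees, then $\muhom(F,G)$ is a rank one local system over $\Z_2$, hence constant. An \emph{eye} over a domain $\Omega\subset\R^n$ is the constant sheaf on $\{f(x)\le z<g(x)\}$, where $f<g$ inside $\Omega$ and the two graphs meet in a cusp edge over $\partial\Omega$. It is simple along a Legendrian diffeomorphic to the double of $\Omega$, and its endomorphism complex is $C^*(\Omega)$. Unless specified, $\Omega$ is a ball.

We use three general facts.

\smallskip\noindent{\bf (S1)} \cite{GKS}. Compactly supported contact isotopies act on sheaves by equivalences. Nonnegative isotopies give continuation maps, such as $F\to T_cF$ for $c\ge0$. If $\ms(N_t)$ stays disjoint from $\ms(F)$ during an isotopy, then $\Hom(N_t,F)$ and $\Hom(F,N_t)$ do not change.

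\smallskip\noindent{\bf (S2)} \cite{KL}. For small $\eta>0$ we have $\Hom(F,G)\cong\Hom(F,T_\eta G)$ and $\Hom(F,T_{-\eta}G)\cong\Hom(G,F)^\vee[-n-1]$, and there is an exact triangle
$$\Hom(F,T_{-\eta}G)\to\Hom(F,G)\xrightarrow{\ \rho\ }\Gamma\big(J^1(\R^n),\muhom(F,G)\big).$$
In particular, $\Hom(F,G)\cong\Hom(G,F)^\vee[-n-1]$ if the singular supports are disjoint.

\smallskip\noindent{\bf (S3)} \cite{Ku}. Let $S\subset J^1(\R^n)$ be a compact Legendrian, possibly singular. Let $\Sh_S$ be the category of all sheaves with $\ms\subset S$ that vanish for $z\ll0$. For every sheaf $N$ as above, the functor $\Hom(N,-)$ on $\Sh_S$ is corepresented by an object $\iota^*N$. If $\ms(N)$ and $\ms(N')$ miss $S$, then
$$H^*\Hom(\iota^*N,\iota^*N')=\varinjlim H^*\Hom(N^w,N'),$$
where $N^w$ runs over the images of $N$ under nonpositive isotopies with compact support off $S$. The continuation maps of these isotopies become invertible under $\iota^*$. The microstalk at a smooth point of $S$ is corepresented by $\iota^*$ of a small eye linking $S$ there.

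\smallskip
The isotopies in (S3) can be taken inside $J^1(\R^n)$. Indeed, take a nonnegative Hamiltonian vanishing exactly on $S$, and equal to that of $T_c$ outside a neighborhood of $S$ in a large region of bounded slope. Its flow is cofinal and keeps slopes bounded.

For a complex $V$, write $\langle V\rangle=\sum_d\dim H^d(V)\,t^{n-d}$. The next statement translates known results into the form we need.

\begin{Prop}\label{prop:compare}
Let $\Lambda$ be closed and connected, with vanishing Maslov class. A sheaf $F_i$ that is simple along $\Lambda$, with its microstalk at a base point in degree $0$, determines an augmentation $\e_i$, and every augmentation arises in this way. Moreover $\langle\Hom(F_i,F_j)\rangle=P_{ij}$, and the image of $\rho$ in $H^*(\Lambda)$ has polynomial $q_{ij}$.
\end{Prop}

\begin{proof}
By \cite[Corollary 6.15]{GPS}, $\Sh_\Lambda$ is the category of modules over the wrapped Floer algebra of the linking disk of $\Lambda$, and the microstalk is the forgetful functor. By \cite[Theorems 1.1 and 1.2]{AE}, see also \cite{EL}, this algebra is quasi-isomorphic to the Chekanov-Eliashberg DGA with coefficients in the chains $C_*(\Omega\Lambda)$ on the based loop space. The algebra $C_*(\Omega\Lambda)$ has only one character over $\Z_2$, so modules of rank one are ordinary augmentations.

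The DGA is free over $C_*(\Omega\Lambda)$ on the Reeb chords. Hence the derived $\Hom$ between two augmentations is the fiber of the map from $C^*(\Lambda)$ to the bilinearized cochains obtained by linearizing the coefficients in the differential. This map counts disks with a marked point on the boundary, so it is the map $\sigma$ of \eqref{eq:seq}. Comparison with \eqref{eq:seq} gives $\langle\Hom(F_i,F_j)\rangle=P_{ij}$. (Exchanging left and right modules would exchange $i$ and $j$, which is immaterial in this paper.) By (S2), the image and kernel of $\rho$ give a splitting that satisfies \eqref{eq:count}. Lemma~\ref{lem:split} identifies it with $q_{ij}+p_{ij}$.
\end{proof}

\section{Surgery on a single augmentation}\label{sec:surgery}

From now on $n\ge2$. A \emph{port} of $\Lambda$ is a box $B=D^n\times I\subset\R^n\times\R$ over which $\Lambda$ consists of two sheets, whose fronts are disjoint graphs over $D^n$. Modulo constant sheaves, a sheaf on $B$ with singular support in $\Lambda$ is the same as a map $w:\mu_a\to\mu_b[1]$, from its microstalk on the lower sheet to its microstalk on the upper sheet. We call $w$ the \emph{port map}. It does not depend on the point of $D^n$ where it is computed.

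More generally, suppose that a Legendrian contains both $\Sigma$ and $T_\delta\Sigma$, with $\delta$ small. Then the port map is a natural transformation that is locally constant along $\Sigma$. Indeed, it is corepresented by the connecting map of a triangle of three eyes, which link one sheet, the other sheet, and both. This triangle slides along $\Sigma$ in the complement of the Legendrian.

\begin{defn}\label{def:marked}
A \emph{marked family} consists of
\begin{enumerate}
\item[(a)] a closed, connected Legendrian $\Lambda$ and sheaves $F_1,\dots,F_r$ that are simple along $\Lambda$, with microstalks in the same degrees;
\item[(b)] disjoint ports $B_1,\dots,B_h$, where $h\ge r$, such that for $l\le r$ the port map $w_l(F_i)$ is zero if $i=l$ and invertible if $i\ne l$;
\item[(c)] a deformation retract $K$ of $\Lambda\setminus\{pt\}$, which is a tree with spheres of dimensions between $1$ and $n-1$ attached. For each $s$, the tree contains points $a_s,b_s$ on the two sheets of $B_s$, over the same point of $D^n$.
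\end{enumerate}
\end{defn}

For $Y=K$ or $Y=\Lambda$, put $L_s=\Hom(\mu_{a_s}F,\mu_{b_s}G)$ and
$$\Psi_Y(F,G)=\fib\Big(\Gamma(Y,\muhom(F,G))\to\bigoplus_sL_s[1]\Big),$$
where a section $c$ is sent to $\big(w_s(G)c(a_s)-c(b_s)w_s(F)\big)_s$. Microlocal restriction and restriction to the ports combine into a natural map $\Hom(F,G)\to\Psi_Y(F,G)$. For $Y=K$ we call it $\res$. Note that
\begin{equation}\label{eq:rho0}
\rho:H^0\Hom(F_i,F_l)\to H^0(\Lambda)\ \text{ vanishes for } i\ne l,
\end{equation}
because an isomorphism on microstalks cannot intertwine $w_i(F_i)=0$ and $w_i(F_l)\ne0$.

A Legendrian isotopy inside each port makes its sheets equal to $z=0$ and $z=\delta+|x|^2$ near a point off $K$. Letting $\delta$ tend to $0$ gives an immersed Legendrian $S$, which we call the \emph{pinched} Legendrian. A sheaf $F$ on $\Lambda$ gives a sheaf $\bar F\in\Sh_S$, namely its direct image under the fiberwise monotone map that lowers the upper sheets.

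If $\ms(N)$ misses $S$, then it misses $\Lambda$ for all small $\delta$, and $\Hom(N,F)\cong\Hom(N,\bar F)$ naturally in $F$. We then call $N$ a \emph{probe}. After a small translation, the front of $N$ misses the pinch points. Decreasing $\delta$, we may then replace the ports by smaller ones that miss this front, and extend the tree of $K$ to them. We shrink ports in this way without further mention.

The smooth part of $S$ is connected because $n\ge2$. So all its microstalk functors are shifts of a single functor $\mu$, which we normalize by $\mu(\bar F_i)=\Z_2$. Fix a small eye $E$ such that $\Pi=\iota^*E$ corepresents $\mu$. Let $\W\subset\Sh_S$ be the triangulated subcategory generated by $\Pi$. A \emph{meridian} is the image of $E$ under a contact isotopy of $J^1(\R^n)$ with compact support off $S$. A \emph{meridian complex} is a finite iterated cone of shifted meridians whose Legendrian spheres are pairwise disjoint.

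\begin{Lem}\label{lem:meridian}
Every object of $\W$ is $\iota^*$ of a meridian complex. For every probe $N$, there are a meridian complex $N'$ and a map $N'\to N$ that becomes invertible under $\iota^*$.
\end{Lem}

\begin{proof}
Let $N''$ be a meridian complex. By (S3), any map $\Pi[s]\to\iota^*N''$ comes from a map $E^w[s]\to N''$. A further small translation makes the sphere of $E^w$ disjoint from those of $N''$. The first claim follows by induction.

For the second claim, choose a Whitney triangulation adapted to $N$ and to $S$. Then $N$ is a finite iterated cone of shifted constant sheaves on open stars. Hence $\Hom(N,-)$ is a finite iterated cone of shifted stalk functors on $\Sh_S$. A stalk equals the stalk at a point slightly above it, so we may assume that the point is generic. The vertical ray below it then crosses finitely many smooth sheets, and the stalk is an iterated cone of the corresponding microstalks. By the Yoneda lemma, $\iota^*N\in\W$. So $\iota^*N\cong\iota^*N''$ for a meridian complex $N''$. By (S3), this isomorphism comes from a map $(N'')^w\to N$.
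\end{proof}

Let $U_\alpha$ be finitely many disjoint Legendrian spheres, with simple sheaves $E_\alpha$. A direct sum of iterated cones of shifts of the $E_\alpha$ is \emph{paired} if each $E_\alpha$ occurs exactly twice, in two different summands, as $E_\alpha[s_\alpha]$ and $E_\alpha[s_\alpha+1]$.

\begin{Lem}\label{lem:pair}
Let $N$ be a meridian complex with $\chi(\Hom(N,\bar F_i))=0$ for some $i$. Then there is a probe $Z$ such that $\iota^*Z=0$ and $N\oplus Z$ is paired.
\end{Lem}

\begin{proof}
The hypothesis says that $N$ has as many terms with even shift as with odd shift. Match them, and consider a matched pair $E'[s']$, $E''[s'']$. Any compactly supported isotopy is dominated by a nonnegative one. So there is a chain of meridians $E'=E_0,E_1,\dots,E_p=E''$ in which consecutive members are joined by a continuation map, in one direction or the other. Small translations make the intermediate spheres disjoint from all the others. Let $Z_u$ be a shift of the cone of the $u$th map, so that $\iota^*Z_u=0$.

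We choose these shifts in order. If $E_{u-1}$ has already occurred with shift $s$, we let it occur in $Z_u$ with shift $s\pm1$. Then $E_u$ occurs in $Z_u$ with shift $s$ or $s+2\theta$, as we wish, where the sign $\theta$ depends on the direction of the $u$th map. We may lengthen the chain by small translations in both directions. Since $s'-s''$ is odd, we can therefore arrange that $E''$ occurs in $Z_p$ with shift $s''+1$. Let $Z$ be the sum of the $Z_u$ over all matched pairs.
\end{proof}

Let $\varphi:N\to F_j$ be a morphism, where $\ms(N)$ misses $\Lambda$ and the front of $N$ misses the ports. Put $X_j=\cone(\varphi)$, and $X_i=F_i$ for $i\ne j$. Then $\Psi_K(X_i,X_l)=\Psi_K(F_i,F_l)$. We say that a marked family $(\Lambda',F'_i)$ \emph{realizes} $\varphi$ if $\Lambda'$ is diffeomorphic to $\Lambda$, with the same $K$ and the same port maps, and if there are isomorphisms
$$\Hom(F'_i,F'_l)\cong\Hom(X_i,X_l)\qquad\text{for all } i\ne l$$
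that commute with $\res$.

\begin{Prop}\label{prop:tie}
If $N$ is paired, then $\varphi$ is realized by a marked family.
\end{Prop}

\begin{proof}
\emph{Step 1: doubling the spheres.} Absorb the shift $N[1]$ into the $s_\alpha$. For each $\alpha$, move the term $E_\alpha[s_\alpha]$ up by a small $\delta$. This is done by applying an isotopy supported near $U_\alpha$ to the summand that contains this term. It turns $X_j$ into a sheaf $Y_j$ that is simple along the link formed by $\Lambda$, the $U_\alpha$ and the $T_\delta U_\alpha$. For $i\ne j$, set
$$Y_i=F_i\oplus\bigoplus_\alpha O_\alpha,\qquad O_\alpha=\cone(E_\alpha\to T_\delta E_\alpha)[s_\alpha].$$
All the $Y_i$ have their microstalks in the same degrees. The port map between $U_\alpha$ and $T_\delta U_\alpha$ is invertible for $Y_i$ when $i\ne j$. It is zero for $Y_j$, because the two spheres belong to different summands of $N$. These are the same values as at the port $B_j$.

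\smallskip
\emph{Step 2: double tubes.} Choose a disk $\Delta$ in the lower sheet of $B_j$, away from $K$ and from a smaller port that replaces $B_j$. After an isotopy, the upper sheet over $\Delta$ is $T_\delta\Delta$. We form the connected sum $\Sigma$ of $\Delta$ with all the $U_\alpha$. We obtain $\Lambda'$ by replacing $\Delta\cup T_\delta\Delta$ with $\Sigma\cup T_\delta\Sigma$. Since $\Sigma$ is a disk, $\Lambda'$ is diffeomorphic to $\Lambda$.

In more detail, we grow fingers from $\Delta$ and from $U_\alpha$ along a generic isotropic arc. We use first Reidemeister moves to match their Maslov potentials, as in \cite[Section 4.3]{BG}. We stop when two cusps face each other inside a small box $B'_\alpha$ that contains no other part of the front. For $\delta$ small, the upper copies follow this isotopy, and the sheaves follow it by (S1).

Let $H$ be the constant sheaf on the half-open region of $B'_\alpha$ enclosed by the two cusps of the lower copy, suitably shifted. The front in the box consists of cusps, so for each $Y_i$ the map from the stalk at the top of the box to the stalk at the bottom is invertible. Hence a constant sheaf $Z_i$ splits off. The rest is supported inside the cusps and is the cone of its port map:
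$$Y_i|_{B'_\alpha}\cong Z_i\oplus\cone(e_i:H\to T_\delta H),$$
where $e_j=0$ and $e_i$ is the continuation map for $i\ne j$. It is essential here that the port map has the same value on both cusps. Let $H'$ be the constant sheaf on the region enclosed by the tube that joins the cusps. It agrees with $H$ near the boundary of the box. Replacing $H$ by $H'$ in each box turns $Y_i$ into a sheaf $F'_i$ that is simple along $\Lambda'$.

\smallskip
\emph{Step 3: morphisms.} Fix $i\ne l$, and assume $l\ne j$. (If $l=j$, then $i\ne j$. The same proof applies after exchanging the two arguments of $\Hom$ and the two copies.) We have
$$\Hom(Y_i,Y_l)=\Hom(Y_i,F_l)\oplus\bigoplus_\alpha\Hom(Y_i,O_\alpha).$$
By (S1), $\Hom(O_\alpha,F_l)=0$ and the first summand is $\Hom(X_i,X_l)$. By (S2), microlocal restriction to $T_\delta U_\alpha$ identifies $\Hom(Y_i,O_\alpha)$ with $C^*(U_\alpha)$.

Let $W$ be a box $B'_\alpha$ or a collar of its boundary, and let $G$ be $H$ or $H'$. Let $\Sigma_W$ be the Legendrian of $G$ over $W$. It is the double of a domain $\Omega_W\subset\R^n$ along the projection $\partial\Omega_W$ of the cusp edge. Morphisms over $W$ between $G$ and a constant sheaf vanish in both directions, since $G$ is supported on half-open vertical intervals. Moreover,
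$$\Hom_W(G,G)=\Hom_W(G,T_\delta G)=C^*(\Omega_W),\qquad \Hom_W(T_\delta G,G)=C^*(\Omega_W,\partial\Omega_W)[-1].$$
So $\cone(G\to T_\delta G)$ receives no morphisms from $G$, and its morphisms from $T_\delta G$ form $C^*(\Sigma_W)$. Both before and after the surgery, the complex of morphisms over $W$ from the $i$th sheaf to the $l$th sheaf is therefore
$$\Hom_W(Z_i,Z_l)\oplus C^*(\Sigma_W).$$
The second summand is detected by microlocal restriction to the upper copy. Over the collar, $\Sigma_W\simeq S^{n-1}\sqcup S^{n-1}$. Over the box, it consists of two disks before the surgery and is a cylinder after it.

Let $V$ be the complement of slightly smaller boxes. Nothing changes over $V$, where the morphisms form a sum $R\oplus\bigoplus_\alpha R_\alpha$ with $R=\Hom_V(Y_i,F_l)$ and $R_\alpha=\Hom_V(Y_i,O_\alpha)$. Microlocal restriction for $\Hom(Y_i,O_\alpha)$ is an isomorphism globally, over the box and over the collar. By Mayer-Vietoris, it identifies $R_\alpha$ with $C^*(U_\alpha\setminus\text{disk})$. On the collar, $R_\alpha$ restricts only to the sphere on the side of $U_\alpha$. The complex $R$ restricts only to the constant part and to the sphere on the side of $\Delta$.

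We apply Mayer-Vietoris once more. The complex $\Hom(Y_i,F_l)$ is obtained from $R$ by gluing in the constant parts and, along each $C^*(S^{n-1})$, the cochains of a disk. The complex $\Hom(F'_i,F'_l)$ is obtained in the same way, with this disk replaced by the union of the cylinder and $U_\alpha\setminus\text{disk}$. That union is again a disk, so the two complexes are isomorphic. The isomorphism commutes with the projections to $R$, through which $\res$ factors.
\end{proof}

\begin{Cor}\label{cor:surgery}
Let $N$ be a probe with $\chi(\Hom(N,F_i))=0$ for some $i$. Then every morphism $\varphi:N\to F_j$ is realized by a marked family.
\end{Cor}

\begin{proof}
Take $N'\to N$ as in Lemma~\ref{lem:meridian} and $Z$ as in Lemma~\ref{lem:pair}, and shrink the ports. The sheaves $Z$ and $\cone(N'\to N)$ have no morphisms to any $F_l$. By (S2), they receive none from any $F_l$ either. So we may replace $\varphi$ by the induced map $N'\oplus Z\to F_j$, extended by zero on $Z$. Proposition~\ref{prop:tie} applies to this map.
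\end{proof}

We finish this section by separating the $r$ sheaves. Put $\Phi_i=\Hom(-,\bar F_i)$, and let $\N\subset\W$ consist of the objects killed by all the $\Phi_i$. Let $\widehat\W$ be the idempotent completion of $\W/\N$, which is triangulated \cite{BS}. The functors $\Phi_i$ extend to $\widehat\W$, and so do the natural transformations induced by morphisms between the $F_i$. A morphism of $\widehat\W$ that is inverted by all the $\Phi_i$ is invertible. Indeed, if $Q$ is its cone, then $Q\oplus Q[1]$ comes from $\W$, hence from $\N$.

\begin{Prop}\label{prop:idem}
We can change a marked family, keeping its diffeomorphism type and all the maps $\res:\Hom(F_i,F_l)\to\Psi_K(F_i,F_l)$ with $i\ne l$, so that
$$\Pi\cong\Pi_1\oplus\dots\oplus\Pi_r\quad\text{in }\widehat\W,$$
where $\Phi_l(\Pi_l)=\Z_2$ and $\Phi_i(\Pi_l)=0$ for $i\ne l$.
\end{Prop}

\begin{proof}
Fix $l$. Take an eye $E$ far from $\Lambda$ and a small $c>0$. The sheaf
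$$N=E[3]\oplus\cone(E\to T_cE)[1]\oplus T_cE$$
is paired and is orthogonal to all the $F_i$. Apply Proposition~\ref{prop:tie} to the zero map $N\to F_l$, with $\delta\ll c$. Let the fingers avoid a thin box containing the top sheets of the four resulting eyes. Do this for each $l$. Since $n\ge2$, generic arcs miss the boxes and the double tubes built earlier.

The four sheets in the $l$th box give natural transformations on $\Sh_S$,
$$\mu_1\xrightarrow{x}\mu_2\xrightarrow{y}\mu_3\xrightarrow{x'}\mu_4,$$
where the microstalks are shifted so as to be isomorphic to $\mu$. These are consecutive differentials of a filtered complex, so $yx=0$ and $x'y=0$. The triple $(x,y,x')$ acts as $(0,1,0)$ on $\bar F_l$, and as $(1,0,1)$ on the other $\bar F_i$.

Sheets $1$ and $3$ lie on the connected Legendrian $\Sigma$ of Step 2 above, and sheets $2$ and $4$ lie on $T_\delta\Sigma$. The port map is locally constant along $\Sigma$, so there are isomorphisms $\mu_3\cong\mu_1$ and $\mu_4\cong\mu_2$ that carry $x'$ to $x$. Now identify $\mu_1$ and $\mu_2$ with $\mu$. By the Yoneda lemma, $x$ and $y$ give endomorphisms $\xi$ and $\zeta$ of $\Pi$ with $\xi\zeta=\zeta\xi=0$.

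The sum $u=\xi+\zeta$ is inverted by every $\Phi_i$, so it is invertible in $\widehat\W$. Since $u\zeta=\zeta^2=\zeta u$, the element $u^{-1}\zeta$ is idempotent. Its image $\Pi_l$ has the required values under the $\Phi_i$. Finally, the map $\bigoplus_l\Pi_l\to\Pi$ is inverted by every $\Phi_i$.
\end{proof}

\section{Geography for several augmentations}\label{sec:geog}

\subsection{Basic properties of families of Poincar\'e polynomials}

\begin{defn}\label{def:adm}
A \emph{bLCH-admissible family} in dimension $n\ge2$ consists of polynomials $b$ and $q_{ij}$ and of Laurent polynomials $p_{ij}$, for $1\le i\ne j\le r$, all with nonnegative integral coefficients, such that
\begin{enumerate}
\item[(i)] $b(t)=t^nb(t^{-1})$, $b(0)=1$ and $q_{ij}(0)=1$;
\item[(ii)] $q_{ij}(t)+t^nq_{ji}(t^{-1})=b(t)$ and $p_{ji}(t)=t^{n-1}p_{ij}(t^{-1})$;
\item[(iii)] $\chi_0=q_{ij}(-1)+p_{ij}(-1)$ does not depend on $(i,j)$;
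\item[(iv)] if $n$ is odd and $n\ne3$, then $\chi_0\equiv\frac12b(1)\pmod2$.
\end{enumerate}
\end{defn}

When $n$ is even, (ii) and (iii) force $2\chi_0=b(-1)$. In particular, the middle coefficient of $b$ is then even.

\begin{Prop}\label{prop:nec}
The family attached to pairwise non DGA homotopic augmentations of a closed, connected Legendrian $\Lambda$ with vanishing Maslov class satisfies (i)--(iii). It satisfies (iv) if $n\equiv1\pmod4$ or if $\Lambda$ is stably parallelizable.
\end{Prop}

\begin{proof}
Conditions (i) and (ii) were obtained in Section~\ref{sec:bLCH}; see also \cite[Proposition 4.4]{BG}. Each $P_{ij}(-1)$ is the signed count of Reeb chords, which gives (iii).

For (iv) we use a theorem of Audin \cite{Au}, quoted as \cite[Theorem 4.6]{EGL}. Let $V$ be closed and connected, of odd dimension $n\ne1,3$. Assume that $V$ is stably parallelizable, or that it is orientable and $n\equiv1\pmod4$. Then the number of double points of a self-transverse Lagrangian immersion $V\to\C^n$ is congruent modulo $2$ to $\sum_{d<n/2}\dim H_d(V;\Z_2)$. We apply this to the Lagrangian projection of $\Lambda$, which is orientable because its Maslov class vanishes.
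\end{proof}

\subsection{An exceptional example}

\begin{Ex}\label{ex:cp2}
Let $L$ be $\C P^2$ minus an open ball. Then $L\simeq S^2$ and $c_1(TL\otimes\C)=0$, so $TL\otimes\C$ is trivial. By \cite[Section 4]{EGL}, a compact manifold of dimension at least $3$ with nonempty boundary and trivial complexified tangent bundle embeds in the standard ball as an exact Lagrangian with Legendrian boundary. Thus $L$ is an exact filling, with vanishing Maslov class, of a Legendrian sphere $\Lambda_*\subset J^1(\R^3)$. The induced augmentation has $LCH_d\cong H^{3-d}(L)$ by \cite{DR2}. So $\Lambda_*$ carries a simple sheaf, and its signed count of Reeb chords is $-2$. For the standard sphere this count is $-1$.
\end{Ex}

\begin{Rem}\label{rmk:parity}
In dimension $n=4k-1$, the same theorem applies to $L^k$ with its corners rounded. The signed count of chords of $\partial(L^k)$ is $-2^k$. For a compact manifold of even dimension, the Euler characteristic is congruent modulo $2$ to the semi-characteristic of the boundary plus the rank of the intersection form. Here this rank is $1$, so $\frac12b(1)$ is odd. Adding the Hopf links of Proposition~\ref{prop:start} below changes neither parity. Hence (iv) can fail in every dimension $4k-1$.
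\end{Rem}

\subsection{A family with basic Poincar\'e polynomials}

Fix a bLCH-admissible family, and let $b_d$ denote the coefficients of $b$.

\begin{Prop}\label{prop:start}
There is a marked family such that $\Lambda$ is a sphere or a connected sum of products of two spheres, with Poincar\'e polynomial $b$, and such that for all $i\ne l$
\begin{equation}\label{eq:euler}
\chi\big(\Hom(F_i,F_l)\big)=(-1)^n\chi_0=\chi\big(\Psi_\Lambda(F_i,F_l)\big).
\end{equation}
\end{Prop}

\begin{proof}
Let $\Omega\subset\R^n$ be the boundary connected sum of a ball with $b_d$ copies of $S^d\times D^{n-d}$ for each $0<d<n/2$. If $n$ is even, add $\frac12b_{n/2}$ copies with $d=n/2$. The Legendrian of an eye over $\Omega$ has the required topology. By Proposition~\ref{prop:compare}, its signed count of chords is $(-1)^n\chi(\Omega)$. This equals $\chi_0$ if $n$ is even, and it is congruent to $\frac12b(1)$ modulo $2$ if $n$ is odd. We start with all the $F_i$ equal to this eye.

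Next we add Hopf links $U\cup T_\delta U$, far from each other, where $U$ is the sphere of an eye $E$. There is one such link for each $l\le r$. On it, $F_l$ is $E[1]\oplus T_\delta E$, and the other $F_i$ are $\cone(E\to T_\delta E)$. We add further links on which all the sheaves are $E[s]\oplus T_\delta E$, using both parities of $s$. The two top sheets of each link form a port. We join both components of each link to the main component by ordinary connected sums. The sheaves extend over these sums as in Step 2 of Proposition~\ref{prop:tie}, with single cusps instead of double ones.

By \cite[Proposition 4.6]{BG}, a Hopf link has chords of degrees $n$, $n$, $n+k$, $n-k$, $k-1$ and $n+k-1$, where $k\equiv s\pmod2$. Each connected sum adds a generator of degree $n-1$ \cite{DR1}. So each link changes the signed count by $0$ if $n$ is even, and by $2(-1)^{s-1}$ if $n$ is odd. When $n=3$, we may also take a connected sum with $\Lambda_*$, which changes the count by $-1$. By (iv), we can make the count equal to $\chi_0$. This is the first equality in \eqref{eq:euler}.

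Finally, $\chi(\Psi_\Lambda)=\chi(\Lambda)+\sum_{s=1}^h\chi(L_s)$. Among the additional links there are ports with $\chi(L_s)=1$ and ports with $\chi(L_s)=-1$. A port contains any number of disjoint smaller ports. So we can choose the list of ports to obtain the second equality. The set $K$ exists because of the topology of $\Lambda$.
\end{proof}

We have no control over the morphisms between these sheaves, beyond their Euler characteristics. The next step removes almost all of them.

\begin{Prop}\label{prop:reset}
The marked family of Proposition~\ref{prop:start} can be chosen so that the following holds for all $i<l$.
\begin{enumerate}
\item[$(*)$] The map $\res:H^*\Hom(F_i,F_l)\to H^*\Psi_K(F_i,F_l)$ is surjective, and its kernel has rank one and lies in degree $n$.
\end{enumerate}
\end{Prop}

\begin{proof}
For $j=2,\dots,r$ in turn, we obtain $(*)$ for all pairs $(i,j)$ by a surgery on $F_j$. This does not affect the pairs that were treated earlier.

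Pinch the ports. Choose a small generic $\kappa>0$ such that $S$ has no Reeb chord of length at most $3\kappa$. Take $\delta\ll\kappa$. Then the only chords of $\Lambda$ of length at most $2\kappa$ are the $h$ chords of length $\delta$ at the centers of the ports. The sheaf $N=T_{-\kappa}F_j$ is a probe. Let $X$ be the cone of the continuation map $N\to F_j$. Let $i\ne j$ and $0<\eta\ll\delta$.

By (S1), $\Hom(F_i,T_{-c}F_j)$ is constant for $\delta<c\le2\kappa$. Therefore
$$\Hom(F_i,T_{-\delta-\eta}X)=0.$$
By (S1) and (S2), $\Hom(F_i,T_{-c}X)$ is constant for $0<c\le\delta$. The triangle of (S2) for the pair $(F_i,T_{-\delta}X)$ now gives
$$\Hom(F_i,T_{-\eta}X)\cong\Gamma\big(\muhom(F_i,T_{-\delta}X)\big).$$
The singular supports on the right meet only at the centers of the ports. There the lower sheet $z=0$ of $F_i$ touches the upper sheet $z=|x|^2$ of $T_{-\delta}X$ from below. The complex of morphisms over $B_s$, modulo constant sheaves, is $L_s$, and it maps isomorphically onto the stalk of $\muhom$. So restriction to the ports is an isomorphism $\Hom(F_i,T_{-\eta}X)\cong\bigoplus_sL_s$.

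This isomorphism is the map that $\Hom(F_i,X)\to\Psi_\Lambda(F_i,X)$ induces on the fibers over $C^*(\Lambda)$. Hence $\Hom(F_i,X)\cong\Psi_\Lambda(F_i,X)$. The fiber of $\Psi_\Lambda\to\Psi_K$ is $C^*(\Lambda,K)=\Z_2[-n]$, whose cohomology injects into $H^*(\Lambda)$. So the pair $(F_i,X)$ satisfies $(*)$.

By \eqref{eq:euler}, $\Hom(F_i,F_j)$ and $\Hom(F_i,X)$ have the same Euler characteristic. Thus $\chi(\Hom(F_i,N))=0$, and $\chi(\Hom(N,F_i))=0$ by (S2). Corollary~\ref{cor:surgery} realizes $N\to F_j$, and \eqref{eq:euler} is preserved.
\end{proof}

\subsection{Geography for general Legendrian submanifolds}

It remains to remove the unwanted classes and to create the prescribed ones.

\begin{Prop}\label{prop:row}
Consider a marked family with Poincar\'e polynomial $b$ that satisfies \eqref{eq:euler}. Fix $k$, and suppose that $(*)$ holds for the pairs $(k,l)$ with $l>k$. Then there is a marked family of the same diffeomorphism type, still satisfying \eqref{eq:euler}, with the following properties.
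\begin{enumerate}
\item[(a)] For $l>k$, we have $\langle\Hom(F_k,F_l)\rangle=q_{kl}+p_{kl}$. For $0<d<n$, the rank of $\rho$ on $H^d\Hom(F_k,F_l)$ is the coefficient of $t^{n-d}$ in $q_{kl}$.
\item[(b)] For all other pairs $i<l$, the map $\res:\Hom(F_i,F_l)\to\Psi_K(F_i,F_l)$ is unchanged.
\end{enumerate}
\end{Prop}

\begin{proof}
Apply Proposition~\ref{prop:idem} and pinch the ports.

\smallskip
\emph{A probe that computes $\res$.} Consider the functor $M(G)=\Psi_K(\bar F_k,G)$ on $\Sh_S$. Restriction to the tree of $K$ gives a map $M\to\mu$. Its fiber is a direct sum of shifts of $\mu$, one for each sphere of $K$ and one for each port. So $M$ is corepresented by an object $N_0\in\W$ that lies in a triangle
$$\Pi\to N_0\to A,$$
where $A$ is a finite direct sum of shifts of $\Pi$. The identity of $\bar F_k$ gives an element $\varphi_0\in\Phi_k(N_0)$. By naturality, $\res(x)=x\circ\varphi_0$ for $x\in\Hom(F_k,F_l)$.

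Let $l\ne k$. The connecting map $\Phi_l(\Pi)\to\Phi_l(A)[1]$ is nonzero, because its component at the port $B_k$ is $w_k(F_l)-w_k(F_k)=1$. Hence $\Phi_l(A)\to\Phi_l(N_0)$ is surjective on cohomology. In the rest of the proof, $\Phi_l$ stands for its cohomology.

The map $\Phi_l(N_0)\to H^d(K)=H^d(\Lambda)$ is onto for $0<d<n$. The coefficients of $q_{kl}$ are bounded by those of $b$. So for $l>k$ we can choose a graded subspace $J_l\subset\Phi_l(N_0)$ that injects into $H^*(K)$ and has $\langle J_l\rangle=q_{kl}-1$. For $l<k$, let $J_l=\Phi_l(N_0)$. In both cases, put $V_l=\Phi_l(N_0)/J_l$.

\smallskip
\emph{Cutting down the probe.} We work in $\widehat\W$, where $A$ is a direct sum of shifts of the $\Pi_l$. Let $A_1=\bigoplus_{l\ne k}\Pi_l\otimes V_l^\vee$. Scalar matrices give a map $A_1\to A$ that induces the surjections $\Phi_l(A)\to\Phi_l(N_0)\to V_l$. Pulling back $N_0$ gives a triangle $\Pi\to N_1\to A_1$ and a map $N_1\to N_0$. Put
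$$N_2=\cone\Big(\bigoplus_{l\ne k}\Pi_l\to\Pi\to N_1\Big),$$
so that there is a triangle $\Pi_k\to N_2\to A_1$. The functor $\Phi_k$ vanishes on $\Pi_l$ for $l\ne k$. Therefore the image of $\varphi_0$ in $\Phi_k(N_1)$ lifts to an element $\varphi\in\Phi_k(N_2)$.

Let $l\ne k$. Then $\Phi_l(N_2)=V_l$. The connecting map $\Phi_l(\Pi)\to\Phi_l(A_1)[1]$ vanishes, since $\Phi_l(A)\to V_l$ factors through $\Phi_l(N_0)$. So $\Phi_l(N_2)$ injects into $\Phi_l(N_1)$. The map $\Phi_l(N_0)\to\Phi_l(N_1)$ is the projection to $V_l$ followed by this injection, as one sees by precomposing with the surjection from $\Phi_l(A)$. It follows that
\begin{equation}\label{eq:detect}
x\circ\varphi=\res(x)\bmod J_l\qquad\text{for }x\in H^*\Hom(F_k,F_l).
\end{equation}

\smallskip
\emph{Adding the classes of $p_{kl}$.} Let $N_3=N_2\oplus N_+$, where $N_+$ is a direct sum of shifts of the $\Pi_l$ with $l\ge k$. For $l>k$, we choose the shifts of $\Pi_l$ so that $\langle\Phi_l(N_+)[-1]\rangle=p_{kl}$. We choose the shifts of $\Pi_k$ so that $\chi(\Phi_k(N_3))=0$. Extend $\varphi$ by zero on $N_+$.

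For $l>k$, by $(*)$ and \eqref{eq:detect}, the map $H^*\Hom(F_k,F_l)\to\Phi_l(N_3)$ has kernel $\res^{-1}(J_l)$ and cokernel $\Phi_l(N_+)$. The kernel of $\res$ has rank one and lies in degree $n$. So the fiber of this map has polynomial
\begin{equation}\label{eq:fiber}
1+\langle J_l\rangle+p_{kl}=q_{kl}+p_{kl}.
\end{equation}
By (iii) and \eqref{eq:euler}, this fiber has the same Euler characteristic as $\Hom(F_k,F_l)$. Hence $\chi(\Phi_l(N_3))=0$. For $l<k$ we have $\Phi_l(N_3)=0$. Since $N_3$ is built from shifts of the $\Pi_l$, its class in $K_0(\widehat\W)$ is
$$\sum_l\chi(\Phi_l(N_3))\,[\Pi_l]=0.$$

\smallskip
\emph{Realization.} Thomason's theorem \cite[Theorem 2.1]{Th} states that an object belongs to a dense triangulated subcategory, up to isomorphism, as soon as its class in $K_0$ comes from that subcategory. So $N_3$ comes from $\W/\N$. By Lemma~\ref{lem:meridian}, it is represented by a meridian complex $N$, and $\varphi$ becomes a morphism $N\to F_k$. We realize this morphism by Corollary~\ref{cor:surgery}.

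Let $X=\cone(\varphi)$. For $l>k$, the complex $\Hom(X,F_l)$ is the fiber computed in \eqref{eq:fiber}. Its restriction to $K$ factors through $\Hom(F_k,F_l)$, so its image in $H^*(K)$ is that of $J_l$. This proves (a). For $i<k$ we have $\Hom(N,F_i)=0$, hence $\Hom(F_i,N)=0$ by (S2), and so $\Hom(F_i,X)=\Hom(F_i,F_k)$. Pairs that do not involve $k$ are unchanged by construction. This proves (b). Finally, \eqref{eq:euler} persists because every $\chi(\Phi_l(N))$ vanishes.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Start from the marked family of Proposition~\ref{prop:reset}, and apply Proposition~\ref{prop:row} for $k=1,\dots,r-1$. By (b), each step preserves $(*)$ for the later values of $k$. It also preserves (a) for the earlier values, because $\rho$ is determined by $\res$ in degrees less than $n$. The final Legendrian $\Lambda$ has the diffeomorphism type given in Proposition~\ref{prop:start}. Its Maslov class vanishes because it carries a simple sheaf.

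Let $\e_i$ be the augmentation attached to $F_i$ by Proposition~\ref{prop:compare}, and let $q'_{ij},p'_{ij}$ be the polynomials of these augmentations. By \eqref{eq:rho0}, no $q'_{ij}$ with $i\ne j$ has a term $t^n$. By \eqref{eq:dual}, all these polynomials have constant term $1$. In particular, the $\e_i$ are pairwise non DGA homotopic.

For $i<j$, property (a) gives the remaining coefficients of $q'_{ij}$, as well as the sum $q'_{ij}+p'_{ij}$. So $q'_{ij}=q_{ij}$ and $p'_{ij}=p_{ij}$. The same equalities for $i>j$ follow from \eqref{eq:dual} and condition (ii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B} and Corollary~\ref{cor:sphere}]
Spheres and connected sums of products of spheres are stably parallelizable. Theorem~\ref{thm:B} therefore follows from Theorem~\ref{thm:A} and Proposition~\ref{prop:nec}. For $b=1+t^n$, conditions (i) and (ii) force $q_{ij}=1$, and the remaining conditions are those of Corollary~\ref{cor:sphere}. In this case the Legendrian we constructed is a sphere.
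\end{proof}

\end{document}
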